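\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Dsl}{D\!\!\!\!/\,}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[A short proof of charged AdS positivity]{A short proof of the positive energy-momentum theorem for asymptotically AdS spin initial data sets with charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Raulot's theorem that the charged energy--momentum of a complete spin initial data set with an asymptotically anti--de Sitter end is non-negative under the dominant energy condition. The proof introduces no modified connection and solves no Dirac equation. It uses only the classical Schr\"odinger--Lichnerowicz formula and interior elliptic regularity, and it needs no integrability hypothesis. With standard boundary regularity and eigenvalue estimates, it also covers compact inner boundaries. The mass--charge inequality follows in the time-symmetric case.
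\end{abstract}

\maketitle

\section{Introduction}

Witten's proof \cite{Wit81} of the positive mass theorem of Schoen and Yau \cite{SY79} writes the energy as the flux of a harmonic spinor. It was carried over to hyperbolic asymptotics by Min-Oo \cite{Min89}, Andersson--Dahl \cite{AD98}, Wang \cite{Wan01} and Chru\'sciel--Herzlich \cite{CH03}, and to asymptotically anti--de Sitter (AdS) initial data by Maerten \cite{Mae06} and Chru\'sciel--Maerten--Tod \cite{CMT06}. Electric charge entered the method with \cite{GH82,GHHP83}. See \cite{BC05,Rau25} for asymptotically flat data and \cite{WX12} for three-dimensional AdS data. For time-symmetric asymptotically flat data there is also a conformal approach to the mass--charge inequality \cite{McC26}.

Raulot \cite{Rau26} recently proved a positive energy--momentum theorem for charged, asymptotically AdS spin initial data in every dimension $n\geq3$. His proof is the only one we know in this generality. It starts from the Weitzenb\"ock formula of a modified connection, deduced from that of \cite{Rau25}. It then inverts the corresponding Dirac operator on a Hilbert completion, by means of a weighted Poincar\'e inequality from \cite{BC05} and the Lax--Milgram theorem. Finally it extends the mass formula to this completion, the uncharged flux at infinity being taken from \cite{Mae06}.

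The purpose of this paper is to prove the same theorem (Theorem~\ref{main}) without these tools. We keep Raulot's Dirac operator $\cD$ and boundary integrand $W$, and we make two changes.

First, $W$ is the integrand of the Riemannian Witten argument plus a Hermitian term of order zero. Completing a square in the classical Schr\"odinger--Lichnerowicz formula then gives
\[
\dv W_\psi+|\cD\psi|^2\geq0
\]
for every spinor field $\psi$. The second fundamental form, the electric field and the cosmological constant are handled together, and no connection has to be built from them.

Second, we do not look for a harmonic spinor. If $\phi$ is a Killing spinor transplanted to the end, the inequality above bounds its flux at infinity from below by $-\|\cD\phi+\cD\xi\|_{L^2}^2$ for every compactly supported $\xi$. Since $\cD$ is a symmetric operator shifted by $in/2$, the fields $\cD\xi$ are dense in $L^2$, so the flux is non-negative. The correction $\xi$ never reaches infinity and needs no estimate. We also compute the flux in full, so that no earlier positivity theorem or mass formula is used.

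The ingredients have precedents. The Cauchy--Schwarz step is Friedrich's \cite{Fri80}, and it is applied to mass problems in \cite{CZ21,CW22}. Algebraic conditions under which a zeroth order term is compatible with Witten's argument are studied in \cite{NS14}. The density statement is the usual argument for essential self-adjointness on complete manifolds \cite{Che73,Wol73}. The shift by $in/2$ already serves to rule out a cokernel in \cite{AD98}, and again in \cite{Rau26}. That almost harmonic spinors can suffice is remarked in \cite[Remark~3.26]{DS04}. Our flux computation is a condensed form of those in \cite{AD98,CH03,Mae06}. What we contribute is the arrangement of these ideas, which makes the tools listed above unnecessary.

The remaining theorems of \cite{Rau26} concern inner boundaries and time-symmetric data. They are recovered in Theorems~\ref{bdry} and~\ref{ts}, using the boundary conditions of that paper, which go back to \cite{GHHP83} and \cite{Her97}. As in \cite{Rau26}, the equality case is not considered.

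\section{Definitions and statement of the results}

\subsection{Charged initial data with an AdS end}

We work in the setting of \cite{Rau26}. An \emph{initial data set with charge} $(M^n,g,K,E)$ consists of a connected Riemannian manifold, a symmetric $2$-tensor $K$ and a vector field $E$, all smooth. Let $b=dr^2+\sinh^2(r)\,g_{\mathbb S^{n-1}}$ be the metric of $\mathbb H^n$. An \emph{asymptotically AdS end} is a region $M_{ext}\subset M$, identified by a chart with $(R,\infty)\times\mathbb S^{n-1}$, on which $h:=g-b$ satisfies
\begin{equation}\label{decay}
|h|_b+|\nabla^bh|_b+|K|_b+|E|_b=\cO(e^{-\tau r})\qquad\text{for some }\tau>\frac n2 .
\end{equation}
Nothing is assumed about the other ends. We put $S_r=\{r\}\times\mathbb S^{n-1}$ and $M_r=M\setminus\big((r,\infty)\times\mathbb S^{n-1}\big)$. The unit normals to $S_r$ for $g$ and $b$ that point to infinity are $\nu_r$ and $\nu^b_r$.

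\subsection{The charged energy-momentum}

For functions $V,f$ and a $1$-form $\alpha$ on $\mathbb H^n$, consider the $1$-form
\begin{equation}\label{U}
\begin{aligned}
\UU={}&V\big(\dv_bh-d\tr_bh\big)+(\tr_bh)\,dV-h(\nabla^bV,\cdot)\\
&+2\big(K(\alpha^\sharp,\cdot)-(\tr_bK)\alpha\big)+2(n-1)f\,b(E,\cdot).
\end{aligned}
\end{equation}
With $\omega_{n-1}$ the volume of the unit sphere, set
\begin{equation}\label{Xi}
\Xi(V,\alpha,f)=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\oint_{S_r}\UU(\nu^b_r)\,d\sigma_b .
\end{equation}
The \emph{charged energy--momentum} of \cite{Rau26}, which builds on \cite{CN01,Mic11}, is the restriction of $\Xi$ to the triples with $\nabla^bdV=Vb$, $\alpha^\sharp$ Killing and $f$ constant. The \emph{charge} is $Q=\Xi(0,0,1)$.

\subsection{The dominant energy condition}

Write $\pi=K-(\tr_gK)g$ and
\begin{gather*}
2\mu=R_g+(\tr_gK)^2-|K|^2-(n-1)(n-2)|E|^2,\\
J=\dv_g\pi,\qquad \varpi=(n-1)\dv_gE .
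\end{gather*}
The \emph{dominant energy condition} is
\begin{equation}\label{DEC}
\mu+\frac{n(n-1)}2\geq\sqrt{|J|^2+\varpi^2}.
\end{equation}
In \cite{Rau26} it is also assumed that $V\big(\mu+\frac{n(n-1)}2\big)+\la\alpha,J\ra_b+f\varpi$ is integrable on the end for all the above triples, in order that \eqref{Xi} be finite. Positivity will not depend on this.

\subsection{Positivity theorems}

Let $\mathcal S_b$ be the spinor bundle of $\mathbb H^n$, doubled when $n$ is odd, with Clifford multiplication $c_b$ and chirality operator $\gamma$ (see Section~\ref{prelim}). An \emph{extrinsic imaginary Killing spinor} is a section $\zeta$ of $\mathcal S_b$ with
\begin{equation}\label{Killing}
\nabla^b_X\zeta=-\frac i2c_b(X)\zeta\qquad\text{for all }X.
\end{equation}
It determines the triple
\[
V_\zeta=|\zeta|^2,\qquad\alpha_\zeta(X)=\la c_b(X)\gamma\zeta,\zeta\ra,\qquad f_\zeta=\la\gamma\zeta,\zeta\ra .
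\]
These triples are the values of the map $\mathcal K$ of \cite{Rau26}. The opposite sign in \eqref{Killing} is treated by replacing $i$ with $-i$ everywhere below. The next statement therefore contains \cite[Theorem~1]{Rau26}.

\begin{theorem}\label{main}
Let $(M^n,g,K,E)$, $n\geq3$, be a complete spin initial data set with charge and without boundary. Suppose that it has an asymptotically AdS end and satisfies \eqref{DEC}. Then for every solution $\zeta$ of \eqref{Killing}, the limit $\Xi(V_\zeta,\alpha_\zeta,f_\zeta)$ exists in $[0,+\infty]$. In particular, $\Xi\circ\mathcal K\geq0$ under the integrability hypothesis of \cite{Rau26}.
\end{theorem}

Now let $M$ have a compact boundary. Let $\nu$ be the unit normal pointing into $M$, let $H=\dv_{\partial M}\nu$ and $E_\nu=g(E,\nu)$, and set
\begin{gather*}
\theta_\pm=H\pm\tr_{\partial M}K,\\
\cH_{max}=H+\sqrt{(\tr_{\partial M}K)^2+|K(\nu)^\top|^2+(n-1)^2E_\nu^2}.
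\end{gather*}
For a component $\Sigma$ of $\partial M$, we denote by $\mathcal Y(\Sigma)$ its Yamabe constant. This is the infimum of $\operatorname{Vol}(\Sigma,\bar g)^{-\frac{n-3}{n-1}}\oint_\Sigma R_{\bar g}\,d\sigma_{\bar g}$ over the metrics $\bar g$ conformal to the induced one.

\begin{theorem}\label{bdry}
Theorem~\ref{main} still holds when $M$ has a compact boundary, provided that each component $\Sigma$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\theta_+\leq0$ on $\Sigma$, or $\theta_-\leq0$ on $\Sigma$;
\item[(ii)] $\mathcal Y(\Sigma)>0$ and
\[
\frac{\cH_{max}}{n-1}\leq\sqrt{\frac{\mathcal Y(\Sigma)\operatorname{Vol}(\Sigma)^{-\frac2{n-1}}}{(n-1)(n-2)}+1}\quad\text{on }\Sigma .
\]
\end{enumerate}
\end{theorem}

This contains Theorems~2 and~3 and Corollary~1 of \cite{Rau26}, and both kinds of component may occur together.

For the last statement, take the static potentials $V_{(0)}=\cosh r$ and $V_{(j)}=x^j\sinh r$, where $x\in\mathbb S^{n-1}$. Put $m_{(a)}=\Xi(V_{(a)},0,0)$ and $\vec m=(m_{(1)},\dots,m_{(n)})$. When $K=0$, condition (i) reads $H\leq0$, and $\cH_{max}=H+(n-1)|E_\nu|$. Theorems~4 and~5 of \cite{Rau26} then take the following form.

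\begin{theorem}\label{ts}
In Theorem~\ref{main} or Theorem~\ref{bdry}, suppose that $K=0$ and that $e^r\big(R_g+n(n-1)\big)$ is integrable on the end. Then $m_{(0)}\geq\sqrt{|\vec m|^2+Q^2}$. Hence the mass $m=\big(m_{(0)}^2-|\vec m|^2\big)^{1/2}$ satisfies $m\geq|Q|$.
\end{theorem}

\section{A Schr\"odinger--Lichnerowicz inequality for charged initial data}

\subsection{Preliminaries on spinors}\label{prelim}

For even $n$, let $\mathcal S$ be the complex spinor bundle of $(M,g)$ and $\gamma$ its chirality operator. For odd $n$, let $\mathcal S$ be the sum of two copies of the spinor bundle, with opposite Clifford multiplications, and let $\gamma$ exchange the two copies. In both cases Clifford multiplication $c(X)$ is skew-Hermitian with $c(X)^2=-|X|^2$, and $\gamma$ is a parallel Hermitian involution that anticommutes with every $c(X)$. It follows that, for a vector $X$ and a real number $t$,
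\begin{equation}\label{F}
(c(X)+t)\gamma\ \text{ is Hermitian, with square }\ |X|^2+t^2 .
\end{equation}

Throughout, $\la\,,\ra$ denotes the \emph{real part} of the Hermitian product, so that $\la P\psi,\psi\ra=0$ when $P$ is skew-Hermitian. In a local orthonormal frame $(e_j)$ we write $c_j=c(e_j)$ and $\nabla_j=\nabla_{e_j}$. The Dirac operator is $D=\sum_jc_j\nabla_j$. We identify vectors with covectors and symmetric $2$-tensors with endomorphisms. By the Clifford relations, every symmetric endomorphism $T$ satisfies
\begin{equation}\label{trace}
\sum_jc_j\,c(Te_j)=\sum_jc(Te_j)\,c_j=-\tr T .
\end{equation}

Two classical formulas are needed \cite[Chapter~II]{LM89}. In the trivialization given by the frame,
\begin{equation}\label{spinconn}
\nabla_X\psi=X(\psi)+\frac14\sum_{k,l}g(\nabla_Xe_k,e_l)\,c_kc_l\psi .
\end{equation}
The Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+R_g/4$ has the divergence form
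\begin{equation}\label{SL}
\dv\big(X\mapsto\la\nabla_X\psi+c(X)D\psi,\psi\ra\big)=|\nabla\psi|^2-|D\psi|^2+\frac{R_g}4|\psi|^2 .
\end{equation}

\subsection{The pointwise inequality}

Define endomorphisms of $\mathcal S$ by
\begin{align*}
2B(X)&=\big(c(\pi X)+(n-1)g(E,X)\big)\gamma-(n-1)\,ic(X),\\
2Z&=\big(c(E)+\tr_gK\big)\gamma+in .
\end{align*}
By \eqref{F}, $B(X)$ is Hermitian. We set
\[
\cD=D-Z,\qquad W_\psi(X)=\la\nabla_X\psi+c(X)D\psi+B(X)\psi,\psi\ra .
\]

\begin{proposition}\label{pointwise}
Under \eqref{DEC}, every smooth spinor field $\psi$ satisfies
\[
\dv W_\psi+|\cD\psi|^2\geq0 .
\]
\end{proposition}

\begin{proof}
Write $B_j=B(e_j)$. As $\tr\pi=-(n-1)\tr K$, formulas \eqref{F} and \eqref{trace} give
\begin{align}
\sum_jc_jB_j&=(n-1)Z,\label{a1}\\
4Z^*Z&=|E|^2+(\tr K)^2+n^2,\label{a2}\\
4\sum_jB_j^2&=|\pi|^2+(n-1)^2|E|^2+n(n-1)^2.\label{a3}
\end{align}
In \eqref{a3} the cross terms add up to $-(n-1)i\sum_j[c_j,c(\pi e_j)]\gamma$, which is zero by \eqref{trace}. Since $|\pi|^2=|K|^2+(n-2)(\tr K)^2$, we obtain from \eqref{a2} and \eqref{a3}
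\begin{equation}\label{a4}
\frac{R_g}4+(n-1)Z^*Z-\sum_jB_j^2=\frac12\Big(\mu+\frac{n(n-1)}2\Big).
\end{equation}

The $B_j$ are Hermitian and $\dv B=\frac12(c(J)+\varpi)\gamma$. So the term $\la B(\cdot)\psi,\psi\ra$ of $W_\psi$ has divergence $2\sum_j\la B_j\psi,\nabla_j\psi\ra+\frac12\la(c(J)+\varpi)\gamma\psi,\psi\ra$. Adding \eqref{SL}, we get
\begin{align*}
\dv W_\psi={}&\sum_j|\nabla_j\psi+B_j\psi|^2-|D\psi|^2\\
&-\sum_j|B_j\psi|^2+\frac{R_g}4|\psi|^2+\frac12\la(c(J)+\varpi)\gamma\psi,\psi\ra .
\end{align*}
By \eqref{a1}, $\sum_jc_j(\nabla_j\psi+B_j\psi)=D\psi+(n-1)Z\psi$. The Cauchy--Schwarz inequality thus bounds the first line from below by
\[
\frac1n|D\psi+(n-1)Z\psi|^2-|D\psi|^2=(n-1)|Z\psi|^2-\frac{n-1}n|\cD\psi|^2 .
\]
With \eqref{a4} and \eqref{F}, this yields
\[
\dv W_\psi+\frac{n-1}n|\cD\psi|^2\geq\frac12\Big(\mu+\frac{n(n-1)}2-\sqrt{|J|^2+\varpi^2}\Big)|\psi|^2\geq0 .\qedhere
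\]
\end{proof}

\section{Proof of the main results}

We first transplant a solution $\zeta$ of \eqref{Killing} to $M$, as in \cite{BG92,AD98}. Orient $M$ by the chart at infinity. On $M_{ext}$, the endomorphism $G=(1+h)^{-1/2}$ takes a $b$-orthonormal frame $(\bar e_j)$ to a $g$-orthonormal frame $(e_j)$. The end is simply connected because $n\geq3$, so $G$ lifts to an isometric identification of $\mathcal S_b$ with $\mathcal S$. This identification preserves $\gamma$ and satisfies $c_b(\bar e_j)=c(e_j)=c_j$.

Fix a smooth section $\phi$ of $\mathcal S$ that equals $\zeta$ for large $r$ and vanishes on $M_{R+1}$. We drop the index $\zeta$ from $(V,\alpha,f)$. By \eqref{Killing},
\begin{equation}\label{dV}
dV(\bar e_j)=-\la ic_j\zeta,\zeta\ra .
\end{equation}
Hence $|dV|_b\leq V$, and so $|\zeta|^2=V=\cO(e^r)$.

\begin{proposition}\label{flux}
We have $\cD\phi\in L^2$ and, as $r\to\infty$,
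\[
\oint_{S_r}W_\phi(\nu_r)\,d\sigma=\frac14\oint_{S_r}\UU(\nu^b_r)\,d\sigma_b+o(1).
\]
\end{proposition}

\begin{proof}
Let $h_{jl}$ and $h_{jl;k}$ be the components of $h$ and $\nabla^b_{\bar e_k}h$ in the frame $(\bar e_j)$. Up to errors $\cO(e^{-2\tau r})$, we have $G=1-\frac12h$ and $\nabla^bG=-\frac12\nabla^bh$, and the tensor $\nabla-\nabla^b$ has components $\frac12(h_{kl;j}+h_{jl;k}-h_{jk;l})$. Therefore
\[
g(\nabla_{e_j}e_k,e_l)-b(\nabla^b_{e_j}\bar e_k,\bar e_l)=\frac12(h_{jl;k}-h_{jk;l})+\cO(e^{-2\tau r}).
\]
For large $r$, \eqref{spinconn} and \eqref{Killing} now give $\nabla_j\phi=-\frac i2c_j\phi+\rho_j\phi$, where
\begin{equation}\label{rho}
\rho_j=\frac i4\sum_lh_{jl}\,c_l+\frac14\sum_{k\neq l}h_{jl;k}\,c_kc_l+\cO(e^{-2\tau r}).
\end{equation}
It follows that
\[
\cD\phi=\sum_jc_j\rho_j\phi-\frac12(c(E)+\tr K)\gamma\phi=\cO\big(e^{(\frac12-\tau)r}\big).
\]
The area of $S_r$ is $\cO(e^{(n-1)r})$ and $2\tau>n$, so $\cD\phi\in L^2$.

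Next, $\nabla_a+c_aD=\sum_{j\neq a}c_ac_j\nabla_j$. The part $-\frac i2c_j\phi$ of $\nabla_j\phi$ contributes $\frac{n-1}2ic_a\phi$, which cancels the last term of $B(e_a)\phi$. What remains is
\[
W_\phi(e_a)=\sum_{j\neq a}\la c_ac_j\rho_j\zeta,\zeta\ra+\frac12\sum_l\pi(e_a,e_l)\,\alpha(\bar e_l)+\frac{n-1}2f\,g(E,e_a).
\]
Up to $\cO(e^{(1-2\tau)r})$, the last two terms are one quarter of the second line of \eqref{U}, evaluated on $\bar e_a$. In the first term we insert the two sums of \eqref{rho} in turn.

For the first sum, \eqref{trace} gives $\sum_{j\neq a}\sum_lh_{jl}\,c_ac_jc_l=-(\tr_bh)c_a+\sum_lh_{al}c_l$. By \eqref{dV}, its contribution is
\[
\frac14\big((\tr_bh)\,dV(\bar e_a)-h(\nabla^bV,\bar e_a)\big).
\]

The second sum contributes $\frac14\sum_{j\neq a}\sum_{k\neq l}h_{jl;k}\la c_ac_jc_kc_l\zeta,\zeta\ra$. The terms with four distinct indices cancel, since $h_{jl;k}$ is symmetric in $j,l$. With exactly three distinct indices, $c_ac_jc_kc_l$ is skew-Hermitian and the term vanishes. In the remaining cases $(k,l)=(j,a)$ and $(k,l)=(a,j)$, this product equals $1$ and $-1$ respectively. The contribution is thus
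\[
\frac14V\sum_j(h_{ja;j}-h_{jj;a})=\frac14V(\dv_bh-d\tr_bh)(\bar e_a).
\]

Altogether, $W_\phi(e_a)=\frac14\UU(\bar e_a)+\cO(e^{(1-2\tau)r})$. We have $\UU=\cO(e^{(1-\tau)r})$, and the frames, normals and area elements of $g$ and $b$ agree up to a relative error $\cO(e^{-\tau r})$. So the two fluxes differ by $\cO(e^{(n-2\tau)r})$, which tends to zero.
\end{proof}

\subsection{The boundaryless case: proof of Theorem~\ref{main}}\label{nobdry}

The only analysis needed is the following.

\begin{proposition}\label{dense}
If $M$ is complete and has no boundary, then $\cD(C_c^\infty)$ is dense in $L^2$.
\end{proposition}

\begin{proof}
Let $\eta\in L^2$ be orthogonal to $\cD(C^\infty_c)$. Then $D\eta=Z^*\eta$ weakly, so $\eta$ is smooth by elliptic regularity. The $1$-form $Y(X)=\la ic(X)\eta,\eta\ra$ satisfies $|Y|\leq|\eta|^2$ and
\[
\dv Y=2\la iD\eta,\eta\ra=\la i(c(E)+\tr K)\gamma\eta,\eta\ra+n|\eta|^2=n|\eta|^2,
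\]
where the last step uses \eqref{F}. Let $\chi_k=\max\{0,\min\{1,2-d/k\}\}$, with $d$ the distance to a fixed point. By completeness $\chi_k$ has compact support, so
\begin{equation}\label{cutoff}
n\int_M\chi_k|\eta|^2=-\int_MY(\nabla\chi_k)\leq\frac1k\|\eta\|_{L^2}^2 .
\end{equation}
Letting $k\to\infty$ gives $\eta=0$.
\end{proof}

We can now prove Theorem~\ref{main}. By Proposition~\ref{pointwise} and the divergence theorem, the function
\[
r\longmapsto\oint_{S_r}W_\phi(\nu_r)\,d\sigma+\int_{M_r}|\cD\phi|^2
\]
is non-decreasing. By Proposition~\ref{flux}, the limit $\Xi(V,\alpha,f)$ therefore exists in $(-\infty,+\infty]$.

Let $\xi\in C_c^\infty$. The field $\phi+\xi$ has compact support in $M_r$, and for large $r$ it equals $\phi$ near $S_r$. Proposition~\ref{pointwise} gives
\begin{equation}\label{key}
\oint_{S_r}W_\phi(\nu_r)\,d\sigma=\int_{M_r}\dv W_{\phi+\xi}\geq-\|\cD\phi+\cD\xi\|^2_{L^2}.
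\end{equation}
Let $r\to\infty$ and then optimize over $\xi$. By Propositions~\ref{flux} and~\ref{dense},
\[
\frac{n-1}2\,\omega_{n-1}\,\Xi(V,\alpha,f)\geq-\inf_{\xi\in C_c^\infty}\|\cD\phi+\cD\xi\|^2_{L^2}=0 .
\]
This proves Theorem~\ref{main}.\qed

\subsection{The case of an inner boundary: proof of Theorem~\ref{bdry}}

We may assume that $\phi$ vanishes near $\partial M$. With a boundary, the middle member of \eqref{key} gains the term $\oint_{\partial M}W_\xi(\nu)$. For large $k$, the middle member of \eqref{cutoff} gains the term $-\oint_{\partial M}\la N\eta,\eta\ra$, where $N=ic(\nu)$. Section~\ref{nobdry} thus applies unchanged to a class $\mathcal C\subset C_c^\infty$ of test fields with two properties:
\begin{enumerate}
\item[(a)] $\oint_{\partial M}W_\xi(\nu)\geq0$ for all $\xi\in\mathcal C$;
\item[(b)] every $\eta\in L^2$ orthogonal to $\cD(\mathcal C)$ is smooth up to the boundary, solves $D\eta=Z^*\eta$, and satisfies $\oint_{\partial M}\la N\eta,\eta\ra\geq0$.
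\end{enumerate}

Along $\partial M$, take $e_n=\nu$ and put
\[
\Dsl=\sum_{j<n}c_jc(\nu)\nabla_j-\frac H2,\qquad A=\Dsl+\frac{n-1}2N,\qquad\beta=c(\nu)\gamma .
\]
Here $\Dsl$ is the usual boundary Dirac operator. It is a sum of copies of the intrinsic Dirac operator of $\partial M$, up to sign. It anticommutes with $c(\nu)$ and commutes with $\gamma$. Hence the Hermitian involution $\beta$ anticommutes with $N$ and with $A$, and
\begin{equation}\label{A}
A^2=\Dsl^{\,2}+\frac{(n-1)^2}4,\qquad AN+NA=n-1 .
\end{equation}
Since $\pi\nu=K(\nu)^\top-(\tr_{\partial M}K)\nu$, the definition of $W$ reads
\begin{equation}\label{Wnu}
\begin{gathered}
W_\xi(\nu)=-\la A\xi,\xi\ra-\tfrac12\la\cH\xi,\xi\ra,\\
\cH=H+(\tr_{\partial M}K)\beta-\big(c(K(\nu)^\top)+(n-1)E_\nu\big)\gamma .
\end{gathered}
\end{equation}

By \eqref{A}, $A$ is invertible. Let $L_+$ and $L_-$ be its positive and negative spectral subspaces in $L^2(\partial M)$, which $\beta$ interchanges. Assign to each component one of the hypotheses that it satisfies. Put $s=\pm1$ if this is $\theta_\pm\leq0$, and $s=0$ if it is (ii). Let
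\[
\cB=(1+s\beta)L_-,\qquad\mathcal C=\{\xi\in C^\infty_c:\ \xi|_{\partial M}\in\cB\}.
\]
The boundary condition is thus $\beta\xi=s\xi$ where $s=\pm1$, and $\xi\in L_-$ where $s=0$.

\smallskip
\emph{Proof of} (a). Where $s=\pm1$, the operator $A$ and the last term of $\cH$ anticommute with $\beta$, so they do not contribute to \eqref{Wnu}. This leaves $W_\xi(\nu)=-\frac12\theta_\pm|\xi|^2\geq0$.

On a component $\Sigma$ with $s=0$, we use the inequality of Hijazi \cite{Hij91} for $n\geq4$ and of B\"ar \cite{Bar92} for $n=3$. It states that each eigenvalue $\lambda$ of the Dirac operator of $\Sigma$ satisfies
\[
\lambda^2\geq\frac{n-1}{4(n-2)}\,\mathcal Y(\Sigma)\operatorname{Vol}(\Sigma)^{-\frac2{n-1}} .
\]
By \eqref{A} and (ii), the eigenvalues of $A$ on $\Sigma$ then have modulus at least $\frac12\sup_\Sigma\cH_{max}$. Moreover $\cH\leq\cH_{max}$ by \eqref{F}. As $\xi\in L_-$, the integral of \eqref{Wnu} over $\Sigma$ is non-negative.

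\smallskip
\emph{Proof of} (b). We use the following standard result \cite[Definition~4.7, Remarks~4.8, Theorems~4.6, 4.9 and~4.10]{BB16}. Let $M$ be complete with compact boundary and interior normal $\nu$, and let $P$ be an operator with the principal symbol of $D$. Let $A$ be an invertible self-adjoint first order operator on $\partial M$ with principal symbol $X\mapsto c(X)c(\nu)$. Let $\cB$ be the graph of a bounded map $L_-\to L_+$ which, together with its adjoint, preserves the Sobolev spaces $H^t$, $t\geq0$. If $\eta\in L^2$ is orthogonal to $P\xi$ for all $\xi\in C^\infty_c$ with $\xi|_{\partial M}\in\cB$, then $\eta$ is smooth up to the boundary, $P^*\eta=0$, and $c(\nu)\eta|_{\partial M}\perp\cB$.

This applies to $P=\cD$ and the map $s\beta$. The field $v=c(\nu)\eta|_{\partial M}$ is orthogonal to $\cB$, and $\la N\eta,\eta\ra=\la Nv,v\ra$. Where $s=\pm1$ we have $\beta v=-sv$, so $\la Nv,v\ra=0$.

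Where $s=0$ we have $v\in L_+$, and we argue as in \cite[Lemma~1]{Rau26}. Write $v=\sum a_kv_k$ in an orthonormal basis with $Av_k=\lambda_kv_k$ and $\lambda_k>0$. For the Hermitian $L^2$ product, \eqref{A} gives $(\lambda_k+\lambda_l)(Nv_k,v_l)=(n-1)\delta_{kl}$. Hence $(Nv,v)=\frac{n-1}2\sum|a_k|^2/\lambda_k\geq0$. This proves (b), and with it Theorem~\ref{bdry}.\qed

\subsection{The time-symmetric case: proof of Theorem~\ref{ts}}

The numbers $m_{(a)}$ are finite by \cite[Proposition~2.2]{CH03}. So is $Q$, because \eqref{DEC} gives $2(n-1)|\dv E|\leq R_g+n(n-1)$.

In the ball model of $\mathbb H^n$, each constant spinor $u$ gives a solution
\[
\zeta=\Big(\frac2{1-|x|^2}\Big)^{1/2}\big(1-ic_\delta(x)\big)u
\]
of \eqref{Killing}, where $c_\delta$ is Euclidean Clifford multiplication \cite{Bau89}. In this model $V_{(0)}=\frac{1+|x|^2}{1-|x|^2}$ and $V_{(j)}=\frac{2x^j}{1-|x|^2}$, so that
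\[
V_\zeta=2|u|^2V_{(0)}-2\sum_j\la ic_\delta(\partial_j)u,u\ra V_{(j)},\qquad f_\zeta=2\la\gamma u,u\ra .
\]
Since $K=0$, the form $\alpha_\zeta$ does not enter $\Xi$. Theorems~\ref{main} and~\ref{bdry} give
\[
m_{(0)}|u|^2+\big\la\big(Q\gamma-ic_\delta(\vec m)\big)u,u\big\ra\geq0\qquad\text{for all }u .
\]
The endomorphism $Q\gamma-ic_\delta(\vec m)$ is Hermitian and trace-free, and its square is $Q^2+|\vec m|^2$. It therefore has the eigenvalue $-\sqrt{Q^2+|\vec m|^2}$. Taking for $u$ a corresponding eigenvector finishes the proof.\qed

\begin{thebibliography}{GHHP83}

\bibitem[AD98]{AD98} L.~Andersson and M.~Dahl, \emph{Scalar curvature rigidity for asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom. \textbf{16} (1998), 1--27.

\bibitem[B\"ar92]{Bar92} C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. \textbf{293} (1992), 39--46.

\bibitem[Bau89]{Bau89} H.~Baum, \emph{Complete Riemannian manifolds with imaginary Killing spinors}, Ann. Global Anal. Geom. \textbf{7} (1989), 205--226.

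\bibitem[BB16]{BB16} C.~B\"ar and W.~Ballmann, \emph{Guide to elliptic boundary value problems for Dirac-type operators}, Arbeitstagung Bonn 2013, Progr. Math. \textbf{319}, Birkh\"auser, 2016, 43--80. Numbering as in arXiv:1307.3021.

\bibitem[BC05]{BC05} R.~Bartnik and P.~T.~Chru\'sciel, \emph{Boundary value problems for Dirac-type equations}, J. Reine Angew. Math. \textbf{579} (2005), 13--73.

\bibitem[BG92]{BG92} J.-P.~Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem[CH03]{CH03} P.~T.~Chru\'sciel and M.~Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. \textbf{212} (2003), 231--264.

\bibitem[Che73]{Che73} P.~R.~Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.

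\bibitem[CMT06]{CMT06} P.~T.~Chru\'sciel, D.~Maerten and P.~Tod, \emph{Rigid upper bounds for the angular momentum and centre of mass of non-singular asymptotically anti-de Sitter space-times}, J. High Energy Phys. (2006), no.~11, 084.

\bibitem[CN01]{CN01} P.~T.~Chru\'sciel and G.~Nagy, \emph{The mass of spacelike hypersurfaces in asymptotically anti-de Sitter space-times}, Adv. Theor. Math. Phys. \textbf{5} (2001), 697--754.

\bibitem[CW22]{CW22} X.~Chai and X.~Wan, \emph{The mass of an asymptotically hyperbolic end and distance estimates}, arXiv:2207.06141.

\bibitem[CZ21]{CZ21} S.~Cecchini and R.~Zeidler, \emph{The positive mass theorem and distance estimates in the spin setting}, arXiv:2108.11972.

\bibitem[DS04]{DS04} A.~Degeratu and M.~Stern, \emph{The positive mass conjecture for non-spin manifolds}, arXiv:math/0412151.

\bibitem[Fri80]{Fri80} T.~Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. \textbf{97} (1980), 117--146.

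\bibitem[GH82]{GH82} G.~W.~Gibbons and C.~M.~Hull, \emph{A Bogomolny bound for general relativity and solitons in $N=2$ supergravity}, Phys. Lett. B \textbf{109} (1982), 190--194.

\bibitem[GHHP83]{GHHP83} G.~W.~Gibbons, S.~W.~Hawking, G.~T.~Horowitz and M.~J.~Perry, \emph{Positive mass theorems for black holes}, Comm. Math. Phys. \textbf{88} (1983), 295--308.

\bibitem[Her97]{Her97} M.~Herzlich, \emph{A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds}, Comm. Math. Phys. \textbf{188} (1997), 121--133.

\bibitem[Hij91]{Hij91} O.~Hijazi, \emph{Premi\`ere valeur propre de l'op\'erateur de Dirac et nombre de Yamabe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{313} (1991), 865--868.

\bibitem[LM89]{LM89} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem[Mae06]{Mae06} D.~Maerten, \emph{Positive energy-momentum theorem for AdS-asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e \textbf{7} (2006), 975--1011.

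\bibitem[McC26]{McC26} S.~McCormick, \emph{A conformal reduction for the $X$-ADM mass}, arXiv:2607.03629.

\bibitem[Mic11]{Mic11} B.~Michel, \emph{Geometric invariance of mass-like asymptotic invariants}, J. Math. Phys. \textbf{52} (2011), 052504.

\bibitem[Min89]{Min89} M.~Min-Oo, \emph{Scalar curvature rigidity of asymptotically hyperbolic spin manifolds}, Math. Ann. \textbf{285} (1989), 527--539.

\bibitem[NS14]{NS14} M.~Nozawa and T.~Shiromizu, \emph{Positive mass theorem in extended supergravities}, arXiv:1407.3355.

\bibitem[Rau25]{Rau25} S.~Raulot, \emph{Positive energy theorems for spin initial data with charge}, arXiv:2509.05244.

\bibitem[Rau26]{Rau26} S.~Raulot, \emph{Positive energy-momentum theorems for asymptotically AdS spin initial data sets with charge}, arXiv:2601.11728.

\bibitem[SY79]{SY79} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

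\bibitem[Wan01]{Wan01} X.~Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. \textbf{57} (2001), 273--299.

\bibitem[Wit81]{Wit81} E.~Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem[Wol73]{Wol73} J.~A.~Wolf, \emph{Essential self-adjointness for the Dirac operator and its square}, Indiana Univ. Math. J. \textbf{22} (1973), 611--640.

\bibitem[WX12]{WX12} Y.~Wang and X.~Xu, \emph{Hyperbolic positive energy theorem with electromagnetic fields}, arXiv:1210.2017.

\end{thebibliography}

\end{document}
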